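\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\COP}{COP}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\PSD}{PSD}
\DeclareMathOperator{\NN}{NN}
\DeclareMathOperator{\DNN}{DNN}
\DeclareMathOperator{\SPN}{SPN}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\SOS}{SOS}
\DeclareMathOperator{\POS}{POS}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
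\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A random copositive matrix is rarely completely positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cone of $n\times n$ completely positive matrices lies inside the cone of copositive matrices. The main theorem of a paper by Klep, \v Strekelj and Zalar states that the sections of these cones by a certain hyperplane have volume radii within a constant factor of each other. We show that this statement is false, so it cannot be proved at full strength. We replace it by a sharp theorem with a short proof: the ratio of the volume radii lies between $1/(112\sqrt n)$ and $3/\sqrt n$. Their lower bound for the completely positive cone and their theorem on even quartic forms are true, and we prove both with better constants. These proofs need only classical integrals and the Brunn--Minkowski inequality.
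\end{abstract}

\maketitle

\section{Introduction}

Many hard quadratic and combinatorial problems are linear programs over the completely positive cone or over its dual, the copositive cone \cite{Bur09}. Membership in either cone is hard to decide \cite{MK87,DG14}. One therefore works with tractable cones between the two, and would like to know how much volume this gains or loses. Klep, \v Strekelj and Zalar \cite{KSZ} stated that all these cones have the same size up to a bounded dilation. This paper shows that they fall into two groups, whose sizes differ by a factor of order $\sqrt n$.

\subsection{Notation}
Throughout, $n\geq2$ and $\Sym_n$ is the space of real symmetric $n\times n$ matrices. We put
\[
m=\frac{n(n-1)}2,\qquad N=m+n=\dim\Sym_n,\qquad d=N-1=\frac{(n-1)(n+2)}2 .
\]
We write $e_i$ for the standard basis vectors, $\one$ for the all-ones vector, $J=\one\one^T$, and $|\cdot|$ for the Euclidean norm. The unit ball of $\RR^k$ has volume $\omega_k$.

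\subsection{Basic definitions}

\begin{definition}
We consider six closed convex cones in $\Sym_n$:
\begin{enumerate}
\item $\COP_n$, the \textbf{copositive} matrices: $x^TAx\geq0$ for all $x\in\RR^n_{\geq0}$;
\item $\PSD_n$, the \textbf{positive semidefinite} matrices;
\item $\NN_n$, the entrywise \textbf{nonnegative} matrices;
\item $\SPN_n=\PSD_n+\NN_n$;
\item $\DNN_n=\PSD_n\cap\NN_n$;
\item $\CP_n$, the \textbf{completely positive} matrices: sums of matrices $xx^T$ with $x\in\RR^n_{\geq0}$.
\end{enumerate}
\end{definition}

They satisfy
\begin{equation}\label{chain}
\CP_n\subseteq\DNN_n\subseteq\PSD_n\cup\NN_n\subseteq\SPN_n\subseteq\COP_n .
\end{equation}

\subsection{Main result}
We use exactly the normalization of \cite{KSZ}. The map
\[
\Phi:A\mapsto q_A(x)=\sum_{i,j}a_{ij}x_i^2x_j^2
\]
identifies $\Sym_n$ with the space $\cQ$ of even quartic forms. Give $\Sym_n$ the inner product $\langle A,B\rangle_\Phi=\int_{S^{n-1}}q_Aq_B\dd\sigma$, where $\sigma$ is the uniform probability measure. Let
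\[
\ell(A)=3\sum_ia_{ii}+2\sum_{i<j}a_{ij}=\one^TA\one+2\tr A=\tr\big((J+2I)A\big).
\]
The average of $q_A$ over the sphere is $\ell(A)/(n(n+2))$. For a closed convex cone $K\subseteq\COP_n$ set
\[
\wt K=\{A\in K\colon \ell(A)=n(n+2)\}-J .
\]
This set lies in the $d$-dimensional space $\ker\ell$. Its \textbf{volume radius} is $\vrad(\wt K)=(\Vol(\wt K)/\omega_d)^{1/d}$, with the volume induced by $\langle\cdot,\cdot\rangle_\Phi$.

Apart from the inequalities that follow from \eqref{chain}, the main theorem of \cite{KSZ} (Theorem 1.4 there; we use the arXiv numbering) makes three assertions:
\begin{gather}
\vrad(\wt{\CP_n})\geq\frac1{16\sqrt2\,n},\label{claimA}\\
\vrad(\wt{\COP_n})\leq\frac{72\sqrt2}{n},\label{claimB}\\
\frac{\vrad(\wt{\CP_n})}{\vrad(\wt{\COP_n})}\geq\frac1{2304}.\label{claimC}
\end{gather}
The correct orders of magnitude are the following.

\begin{theorem}\label{main}
For every $n\geq2$,
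\begin{gather*}
\frac1{9n}\leq\vrad(\wt{\CP_n})\leq\vrad(\wt{\DNN_n})\leq\vrad(\wt{\NN_n})\leq\frac5n,\\
\frac1{7\sqrt n}\leq\vrad(\wt{\PSD_n})\leq\vrad(\wt{\SPN_n})\leq\vrad(\wt{\COP_n})\leq\frac{140}{\sqrt n}.
\end{gather*}
Moreover,
\begin{equation}\label{ratio}
\frac1{112\sqrt n}\leq\frac{\vrad(\wt{\CP_n})}{\vrad(\wt{\COP_n})}\leq\frac3{\sqrt n}.
\end{equation}
\end{theorem}

Comparing constants gives at once:

\begin{corollary}\label{false}
Inequality \eqref{claimA} holds for all $n\geq2$. Inequality \eqref{claimB} fails for all $n>2\cdot504^2$, and \eqref{claimC} fails for all $n>6912^2$. No other absolute positive constants make \eqref{claimB} or \eqref{claimC} true for all $n$.
\end{corollary}

\subsection{Known results about the cones}
The closest earlier work is \cite{KSZ}, which adapts Blekherman's comparison of nonnegative forms with sums of squares \cite{Ble06}. We know of no earlier correction to it.

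\begin{remark}[The gap in the earlier proof]
In \cite{KSZ}, the bound \eqref{claimB} comes from the Blaschke--Santal\'o inequality. It relies on \cite[Lemma 3.5]{KSZ}, which says that the origin is the Santal\'o point of an auxiliary convex body. The argument for that lemma uses the maps $L_Of=\operatorname{pr}_\cQ(f\circ O)$, where $O$ is orthogonal and $\operatorname{pr}_\cQ$ deletes the monomials that are not even. These maps send the body \emph{into} itself. Uniqueness of the Santal\'o point only shows that it is fixed by affine maps of the body \emph{onto} itself, and $L_O$ need not be invertible. For example, a rotation by $\pi/4$ in the first two coordinates takes $x_1^4-x_2^4$ to $\pm2x_1x_2(x_1^2+x_2^2)$, whose projection is $0$.
\end{remark}

\v Strekelj and Zalar \cite[Theorem 3.1]{SZ} later gave a shorter argument for a variant of \eqref{claimC}, in which the Frobenius unit ball replaces the hyperplane. That variant is also false (Proposition \ref{frob}).

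A related gap of order $\sqrt n$, between the elliptope and the rooted metric polytope, was found by Avis, Devroye and Deza \cite{ADD}. They also estimate the volume of the cut polytope. The body $P$ in Lemma \ref{cop} below is a multiple of the polar of the $\pm1$ cut polytope, so their estimate and the Blaschke--Santal\'o inequality would give another route to that lemma, up to the constant.

\subsection{Idea of the proof and the second main result}
The volume of $\wt K$ is proportional to
\[
Z(K)=\int_Ke^{-\ell(A)}\dd A,\qquad \dd A=\prod_{i\leq j}\dd a_{ij}.
\]
This is a value of the classical characteristic function of a cone (see \cite[Chapter I]{FK94}). For $\NN_n$ it is a product of one-dimensional integrals, and for $\PSD_n$ it is Wishart's integral. These two exact values already refute \eqref{claimC}, because $\CP_n\subseteq\NN_n$ and $\PSD_n\subseteq\COP_n$.

It remains to show that $\CP_n$ is nearly as large as $\NN_n$, and that $\COP_n$ is not much larger than $\PSD_n$. For the first, we integrate over the cone of diagonally dominant nonnegative matrices. Its inclusion in $\CP_n$ is due to Kaykobad \cite{Kay87}, and its generators also appear in \cite[Lemma 3.2]{KSZ}. For the second, we test copositivity on the vectors $\one\pm s$ with $s\in\{\pm1\}^n$. We then symmetrize as in Stein \cite{Ste56} and Milman--Pajor \cite{MP00}, and apply Littlewood's mixed norm argument \cite{Lit30}.

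The second comparison also proves \cite[Theorem 1.7]{KSZ}, which was deduced there from \eqref{claimB}. Let $\POS_\cQ$ be the cone of nonnegative forms in $\cQ$, and $\SOS_\cQ$ the cone of those that are sums of squares of quadratic forms. Their sections are defined through $\Phi$. The constant stated in \cite{KSZ} is $1/2304$.

\begin{theorem}\label{second}
For every $n\geq2$,
\[
\frac1{28}\leq\frac{\vrad(\wt{\PSD_n})}{\vrad(\wt{\COP_n})}\leq\frac{\vrad(\wt{\SOS_\cQ})}{\vrad(\wt{\POS_\cQ})}\leq1 .
\]
\end{theorem}

\subsection{Reader's guide}
Section \ref{prelim} reduces volumes to integrals and collects the classical tools. Section \ref{est} proves Theorems \ref{main} and \ref{second}. The disproof of \eqref{claimC} is complete after Lemma \ref{psd} and uses only \S\ref{integrals} and \S\ref{wishart}. Section \ref{balls} treats balls in place of the hyperplane and is not needed for the main results.

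\section{Preliminaries}\label{prelim}

\subsection{Volumes of sections as integrals}\label{integrals}
Let $K\subseteq\RR^k$ be a closed cone. Let $\rho$ be continuous on $K$, positively homogeneous of degree one, and positive away from $0$. Writing $e^{-\rho}=\int_\rho^\infty e^{-t}\dd t$ and using Fubini's theorem gives
\begin{equation}\label{layer}
\int_Ke^{-\rho(y)}\dd y=k!\,\Vol\{y\in K\colon\rho(y)\leq1\}.
\end{equation}

We identify symmetric matrices $X$ with zero diagonal with points $(x_{ij})_{i<j}\in\RR^m$, and put
\[
h(X)=\max_{s\in\{\pm1\}^n}\big(-s^TXs\big).
\]
The function $h$ is convex and positively homogeneous. For a uniformly random $s$, the variable $s^TXs$ has mean $0$ and variance $4\sum_{i<j}x_{ij}^2$. Hence $h(X)>0$ for $X\neq0$.

\begin{lemma}\label{signs}
Let $A\in\COP_n$, and let $X$ be its off-diagonal part. Then $a_{ii}\geq0$ for all $i$, and
\[
\ell(A)\geq\tr A+h(X).
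\]
\end{lemma}

\begin{proof}
We have $a_{ii}=e_i^TAe_i\geq0$. For $s\in\{\pm1\}^n$, both vectors $\one\pm s$ are nonnegative, so
\[
0\leq\tfrac12\sum_\pm(\one\pm s)^TA(\one\pm s)=\one^TA\one+\tr A+s^TXs=\ell(A)-\tr A+s^TXs .\qedhere
\]
\end{proof}

In particular, $\ell$ is positive on $\COP_n\setminus\{0\}$, and all our sections are compact.

\begin{lemma}\label{reduce}
For full-dimensional closed convex cones $K_1,K_2\subseteq\COP_n$,
\[
\frac{\vrad(\wt{K_1})}{\vrad(\wt{K_2})}=\left(\frac{Z(K_1)}{Z(K_2)}\right)^{1/d}.
\]
\end{lemma}

\begin{proof}
By \eqref{layer}, $Z(K)$ is $N!$ times the volume of the pyramid $K\cap\{\ell\leq1\}$. The height of this pyramid does not depend on $K$, and its base is $(\wt K+J)/(n(n+2))$. Lebesgue measures on a given space are proportional to each other. So $Z(K)/\Vol(\wt K)$ depends only on $n$.
\end{proof}

\subsection{The Euclidean ball and Wishart's integral}\label{wishart}
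Put
\[
\gamma_k=\int_{\RR^k}e^{-|y|}\dd y=k!\,\omega_k=2^k\pi^{(k-1)/2}\,\Gamma\Big(\frac{k+1}2\Big),\qquad G=\gamma_1\gamma_2\cdots\gamma_{n-1}.
\]
The equalities follow from \eqref{layer} and the duplication formula for $\Gamma$.

\begin{lemma}\label{gamma}
We have $(2k)^{k/2}\leq\gamma_k\leq(4k)^{k/2}$ and $n^{m/2}\leq G\leq(4n)^{m/2}$.
\end{lemma}

\begin{proof}
Integrating the bounds $\|y\|_1/\sqrt k\leq|y|\leq k/2+|y|^2/(2k)$ gives
\[
(2\pi k/e)^{k/2}\leq\gamma_k\leq(2\sqrt k)^k,
\]
and $\pi>e$. Since $\sum_{k<n}k=m$, the upper bound on $G$ follows. The function $t\log(2t)$ is convex and the numbers $1,\dots,n-1$ have mean $n/2$. Hence $\sum_{k<n}k\log(2k)\geq m\log n$, which gives the lower bound.
\end{proof}

The next formula results from the substitution $A\mapsto Y^{-1/2}AY^{-1/2}$ followed by the Cholesky factorization.

\begin{theorem}[{Wishart's integral, \cite[Theorems 2.1.11 and 2.1.12]{Mui82}}]\label{W}
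For positive definite $Y\in\Sym_n$,
\[
\int_{\PSD_n}e^{-\tr(YA)}\dd A=(\det Y)^{-(n+1)/2}\,\pi^{n(n-1)/4}\prod_{k=1}^n\Gamma\Big(\frac{k+1}2\Big).
\]
\end{theorem}

In our notation the right side equals $(\det Y)^{-(n+1)/2}\,2^{-N}G\gamma_n$.

\subsection{The Brunn--Minkowski inequality and symmetrization}
The Brunn--Minkowski inequality \cite[Section 7.1]{Sch14} states that
\[
\Vol\big(tC+(1-t)C'\big)^{1/m}\geq t\Vol(C)^{1/m}+(1-t)\Vol(C')^{1/m}
\]
for nonempty compact convex sets $C,C'\subseteq\RR^m$ and $t\in[0,1]$. We need one consequence of it. It is a special case of a result in \cite{MP00}, and the averaging argument goes back to \cite{Ste56}.

\begin{lemma}\label{symm}
Let $P\subseteq\RR^m$ be a convex body. Suppose that $T_1,\dots,T_r$ are orthogonal maps with $T_iP=P$ and $\sum_iT_i=0$. Then $\Vol(P)\leq2^m\Vol(P\cap(-P))$.
\end{lemma}

\begin{proof}
Let $C_y=P\cap(y-P)$ and $f(y)=\Vol(C_y)$. The set $C_y$ is nonempty exactly when $y\in2P$, and $tC_y+(1-t)C_{y'}\subseteq C_{ty+(1-t)y'}$. So $f^{1/m}$ is concave on $2P$. Since $f(T_iy)=f(y)$ and the points $T_iy$ have mean $0$, we get $f(y)\leq f(0)$. By Fubini's theorem,
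\[
\Vol(P)^2=\int_{2P}f(y)\dd y\leq2^m\Vol(P)f(0).\qedhere
\]
\end{proof}

\subsection{Khintchine's inequality}
Let $u\in\RR^n$, let $s\in\{\pm1\}^n$ be uniformly random, and put $\xi=u^Ts$. Then $\EE\xi^2=|u|^2$ and $\EE\xi^4\leq3|u|^4$. H\"older's inequality $(\EE\xi^2)^3\leq(\EE|\xi|)^2\,\EE\xi^4$ gives
\begin{equation}\label{khin}
|u|\leq\sqrt3\;\EE|u^Ts| .
\end{equation}

\section{Volume radii estimates}\label{est}

The first three lemmas estimate $Z$ on the cones. The fourth fixes the scale and is the only one that involves $\langle\cdot,\cdot\rangle_\Phi$.

\begin{lemma}\label{cp}
We have $Z(\NN_n)=3^{-n}2^{-m}$ and $Z(\CP_n)\geq4^{-m}Z(\NN_n)$.
\end{lemma}

\begin{proof}
The first integral factors over the entries. For the second, note that $\CP_n$ contains the cone $\DD_n$ of all matrices
\[
A=\sum_i\lambda_ie_ie_i^T+\sum_{i<j}\lambda_{ij}(e_i+e_j)(e_i+e_j)^T,\qquad\lambda_i,\lambda_{ij}\geq0 .
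\]
The map $\lambda\mapsto A$ is triangular with determinant $1$, and $\ell(A)=3\sum_i\lambda_i+8\sum_{i<j}\lambda_{ij}$. Thus $Z(\DD_n)=3^{-n}8^{-m}$.
\end{proof}

\begin{lemma}\label{psd}
We have $Z(\PSD_n)\geq4^{-N}G\geq(\sqrt n/3)^d\,Z(\NN_n)$.
\end{lemma}

\begin{proof}
The matrix $Y=J+2I$ has determinant $2^{n-1}(n+2)\leq2^nn$. By Lemma \ref{gamma} and $n\leq2^n$,
\[
(\det Y)^{(n+1)/2}\leq2^Nn^{(n+1)/2}\leq2^N(2n)^{n/2}\leq2^N\gamma_n .
\]
So Theorem \ref{W} gives the first inequality. Next, since $d=m+n-1$,
\[
\frac{4^{-N}G}{Z(\NN_n)}\geq2^{-m}\Big(\frac34\Big)^nn^{m/2}=\frac12\Big(\frac32\Big)^n2^{-d}n^{m/2}\geq2^{-d}n^{m/2}.
\]
As $m/d=n/(n+2)$, the $d$-th root of the right side is $\frac12\sqrt n\cdot n^{-1/(n+2)}$. This is at least $\sqrt n/3$, because $n\leq(3/2)^{n+2}$.
\end{proof}

Together with \eqref{chain} and Lemma \ref{reduce}, this already disproves \eqref{claimC}:
\begin{equation}\label{disproof}
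\frac{\vrad(\wt{\CP_n})}{\vrad(\wt{\COP_n})}\leq\frac{\vrad(\wt{\NN_n})}{\vrad(\wt{\PSD_n})}\leq\frac3{\sqrt n}.
\end{equation}

\begin{lemma}\label{cop}
We have $Z(\COP_n)\leq7^mG$.
\end{lemma}

\begin{proof}
Let $P$ be the convex body $\{X\in\RR^m\colon h(X)\leq1\}$. We apply Lemma \ref{signs}, integrate out the diagonal, and use \eqref{layer}:
\[
Z(\COP_n)\leq\int_{\RR^m}e^{-h(X)}\dd X=m!\,\Vol(P).
\]
The maps $X\mapsto\diag(s)X\diag(s)$ with $s\in\{\pm1\}^n$ are orthogonal, preserve $P$, and sum to zero. Lemma \ref{symm} therefore gives
\begin{equation}\label{half}
Z(\COP_n)\leq2^m\,m!\,\Vol(P\cap(-P)).
\end{equation}

Let $X\in P\cap(-P)$, so that $|v^TXv|\leq1$ for all $v\in\{\pm1\}^n$. Since $X$ has zero diagonal, $v^TXv$ is affine in each coordinate of $v$. The bound thus extends to all $v\in[-1,1]^n$. For $s,t\in\{\pm1\}^n$ it follows that
\[
t^TXs=\Big(\frac{t+s}2\Big)^TX\Big(\frac{t+s}2\Big)-\Big(\frac{t-s}2\Big)^TX\Big(\frac{t-s}2\Big)\leq2 .
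\]
Maximizing over $t$ gives $\|Xs\|_1\leq2$. Averaging over $s$ and using \eqref{khin}, we find that the Euclidean norms of the rows of $X$ add up to at most $2\sqrt3$. In particular,
\[
\rho(X):=\sum_{k=1}^{n-1}\big|(x_{k+1,1},\dots,x_{k+1,k})\big|\leq2\sqrt3 .
\]
The vectors in this sum partition the $m$ coordinates of $X$, so $\int_{\RR^m}e^{-\rho}=G$. By \eqref{layer}, $m!\,\Vol(P\cap(-P))\leq(2\sqrt3)^mG$. Insert this in \eqref{half} and use $4\sqrt3<7$.
\end{proof}

\begin{lemma}\label{nn}
We have $\dfrac4{9n}\leq\vrad(\wt{\NN_n})\leq\dfrac5n$.
\end{lemma}

\begin{proof}
The set $\wt{\NN_n}+J$ is a $d$-simplex. Its vertices $V_{ij}$, $i\leq j$, correspond to the forms $\frac13n(n+2)x_i^4$ and $n(n+2)x_i^2x_j^2$. Let $g$ be a standard Gaussian vector in $\RR^n$. Polar coordinates give
\[
\|A\|_\Phi^2=\frac{\EE\,q_A(g)^2}{n(n+2)(n+4)(n+6)}.
\]
Put $\kappa=\frac n{n+4}\cdot\frac{n+2}{n+6}$, so that $\frac16\leq\kappa<1$.

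For the upper bound, use $\EE g_1^8=105$ and $\EE g_1^4g_2^4=9$. They show that $\|V_{ij}\|_\Phi^2$ equals $\frac{105}9\kappa$ or $9\kappa$, and so is less than $12$. The vertices are nonnegative forms, so their inner products are nonnegative. Every edge thus has length at most $\sqrt{24}<5$, and the simplex has volume at most $5^d/d!$.

For the lower bound, write
\[
q_A(g)=\sum_ia_{ii}(g_i^4-6g_i^2+3)+2\sum_{i<j}a_{ij}(g_i^2-1)(g_j^2-1)+(\text{terms of degree at most }2).
\]
The displayed Hermite polynomials are orthogonal to each other and to all polynomials of lower degree. Their second moments are $24$ and $4$, respectively. Hence $\EE\,q_A(g)^2\geq24\sum_ia_{ii}^2+16\sum_{i<j}a_{ij}^2$. For $b\in\RR^N$ this gives
\[
\Big\|\sum_{i\leq j}b_{ij}V_{ij}\Big\|_\Phi^2\geq\kappa\Big(\frac83\sum_ib_{ii}^2+4\sum_{i<j}b_{ij}^2\Big)\geq\frac49|b|^2 .
\]
The standard simplex in $\RR^N$ has $d$-volume $\sqrt N/d!$, so ours has volume at least $(2/3)^d/d!$.

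Since $d!\,\omega_d=\gamma_d$, we have shown that $\frac23\leq\gamma_d^{1/d}\vrad(\wt{\NN_n})\leq5$. Finally, Lemma \ref{gamma} gives
\[
n\leq\sqrt{2d}\leq\gamma_d^{1/d}\leq2\sqrt d\leq\tfrac32n,
\]
where the last inequality is equivalent to $(n-4)^2\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cop}, \ref{gamma} and \ref{cp}, and because $3^n\leq28^{n-1}$,
\[
\frac{Z(\COP_n)}{Z(\NN_n)}\leq3^n(28\sqrt n)^m\leq(28\sqrt n)^d .
\]
Combine this with Lemmas \ref{cp} and \ref{psd}, take $d$-th roots as in Lemma \ref{reduce}, and use $m\leq d$. The result is
\[
\frac{\vrad(\wt{\CP_n})}{\vrad(\wt{\NN_n})}\geq\frac14,\qquad
\frac{\vrad(\wt{\PSD_n})}{\vrad(\wt{\NN_n})}\geq\frac{\sqrt n}3,\qquad
\frac{\vrad(\wt{\COP_n})}{\vrad(\wt{\NN_n})}\leq28\sqrt n .
\]
Both chains of inequalities now follow from Lemma \ref{nn} and \eqref{chain}, as $\frac4{27}>\frac17$. The first and third bounds above give the left half of \eqref{ratio}. The right half is \eqref{disproof}.
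\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We have $N=d+1$ and $m\leq d-1$. Lemmas \ref{psd} and \ref{cop} therefore give
\[
\frac{Z(\COP_n)}{Z(\PSD_n)}\leq4^N7^m\leq28^d .
\]
Apply Lemma \ref{reduce} and the inclusions $\Phi(\PSD_n)\subseteq\SOS_\cQ\subseteq\POS_\cQ=\Phi(\COP_n)$.
\end{proof}

\section{Intersections with balls}\label{balls}

Equip $\Sym_n$ with the Frobenius inner product $\langle A,B\rangle=\tr(AB)$, and let $B_F$ be its unit ball. For a convex body $C\subseteq\Sym_n$ put $\vrad(C)=(\Vol C/\Vol B_F)^{1/N}$. By symmetry,
\[
\vrad(\COP_n\cap B_F)\geq\vrad(\NN_n\cap B_F)=\tfrac12 .
\]
It is asserted in \cite[Theorem 3.1]{SZ} that $\vrad(\CP_n\cap B_F)\geq1/(8\sqrt2)$. The proof lists $N$ extreme points of $\NN_n\cap B_F$, but every nonnegative matrix of norm one is an extreme point.

To disprove the assertion we use two standard inequalities; see \cite[Chapters 4 and 6]{AS17}. Let $W$ be a standard Gaussian vector in $\Sym_n$. \emph{Urysohn's inequality} states that
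\[
\vrad(C)\leq\frac{\EE\max_{A\in C}\langle A,W\rangle}{\EE\|W\|_F}.
\]
The \emph{Sudakov--Fernique inequality} states that $\EE\sup_x\xi_x\leq\EE\sup_x\eta_x$ for centered Gaussian processes satisfying $\EE(\xi_x-\xi_y)^2\leq\EE(\eta_x-\eta_y)^2$ for all $x,y$. We apply it as in the usual proof of Chevet's inequality.

\begin{proposition}\label{frob}
We have $\vrad(\CP_n\cap B_F)\leq11\,n^{-1/4}\sqrt{\log(2n)}$.
\end{proposition}

\begin{proof}
Let $T=\{x\in\RR^n\colon\|x\|_1\leq1,\ |x|\leq n^{-1/4}\}$. Write $A\in\CP_n\cap B_F$ as $\sum_rx_rx_r^T$ with nonzero $x_r\in\RR^n_{\geq0}$, and put $w_r=\|x_r\|_1^2+\sqrt n\,|x_r|^2$. Then $x_r/\sqrt{w_r}\in T$, and
\[
\sum_rw_r=\langle A,J\rangle+\sqrt n\,\langle A,I\rangle\leq2n .
\]
Since $0\in T$, it follows that $\langle A,W\rangle\leq2n\max_{x\in T}x^TWx$.

For $x,y\in T$ we have $\|xx^T-yy^T\|_F\leq2n^{-1/4}|x-y|$. Compare $x^TWx$ with $2n^{-1/4}g^Tx$, where $g$ is standard Gaussian in $\RR^n$. This gives
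\[
\EE\max_{x\in T}x^TWx\leq2n^{-1/4}\,\EE\|g\|_\infty\leq2n^{-1/4}\sqrt{2\log(2n)} .
\]
Comparing the Euclidean and $\ell^1$ norms in an orthonormal basis gives $\EE\|W\|_F\geq\sqrt{2N/\pi}\geq n/\sqrt\pi$. The claim follows from Urysohn's inequality, since $4\sqrt{2\pi}<11$.
\end{proof}

\begin{remark}
The integrals used above settle two more cases. Volumes here are taken with respect to $\dd A$.
\begin{enumerate}
\item In the cube $\max_{i,j}|a_{ij}|\leq1$, the copositive matrices have volume at least $1$. The completely positive ones lie in $\PSD_n\cap\{\tr A\leq n\}$. By \eqref{layer}, Theorem \ref{W} and Lemma \ref{gamma}, this set has volume $(n/2)^NG\gamma_n/N!\leq(2e/\sqrt n)^N$. So the ratio of volume radii again tends to $0$. This answers the question in \cite[Remark 1.5(1)]{KSZ} in the negative.
\item In the ball $\sum_{i,j}|a_{ij}|\leq1$ the ratio does stay bounded below, as observed in \cite[\S2.2]{KSZ} with the constant $1/12$. The function $\exp(-\sum_{i,j}|a_{ij}|)$ has integral $2^n$ over $\Sym_n$ and $4^{-m}$ over $\DD_n$. By \eqref{layer}, the ratio is at least $(2^{-n}4^{-m})^{1/N}\geq1/4$.
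\end{enumerate}
\end{remark}

\begin{thebibliography}{ADD26}

\bibitem[AS17]{AS17} G. Aubrun, S. J. Szarek, \emph{Alice and Bob Meet Banach}, Math. Surveys Monogr. 223, Amer. Math. Soc., 2017.

\bibitem[ADD26]{ADD} D. Avis, L. Devroye, A. Deza, On the volumes of the elliptope, metric polytope, and cut polytope, arXiv:2604.16735.

\bibitem[Ble06]{Ble06} G. Blekherman, There are significantly more nonnegative polynomials than sums of squares, \emph{Israel J. Math.} 153 (2006), 355--380.

\bibitem[Bur09]{Bur09} S. Burer, On the copositive representation of binary and continuous nonconvex quadratic programs, \emph{Math. Program.} 120 (2009), 479--495.

\bibitem[DG14]{DG14} P. J. C. Dickinson, L. Gijben, On the computational complexity of membership problems for the completely positive cone and its dual, \emph{Comput. Optim. Appl.} 57 (2014), 403--415.

\bibitem[FK94]{FK94} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.

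\bibitem[Kay87]{Kay87} M. Kaykobad, On nonnegative factorization of matrices, \emph{Linear Algebra Appl.} 96 (1987), 27--33.

\bibitem[K\v SZ23]{KSZ} I. Klep, T. \v Strekelj, A. Zalar, A random copositive matrix is completely positive with positive probability, arXiv:2305.16224.

\bibitem[Lit30]{Lit30} J. E. Littlewood, On bounded bilinear forms in an infinite number of variables, \emph{Quart. J. Math.} 1 (1930), 164--174.

\bibitem[MP00]{MP00} V. D. Milman, A. Pajor, Entropy and asymptotic geometry of non-symmetric convex bodies, \emph{Adv. Math.} 152 (2000), 314--335.

\bibitem[Mui82]{Mui82} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem[MK87]{MK87} K. G. Murty, S. N. Kabadi, Some NP-complete problems in quadratic and nonlinear programming, \emph{Math. Program.} 39 (1987), 117--129.

\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

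\bibitem[Ste56]{Ste56} S. Stein, The symmetry function in a convex body, \emph{Pacific J. Math.} 6 (1956), 145--148.

\bibitem[\v SZ25]{SZ} T. \v Strekelj, A. Zalar, Construction of exceptional copositive matrices, arXiv:2502.20133.

\end{thebibliography}

\end{document}
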